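# Gravity-induced Entanglement of Inverted Oscillators beyond the White-noise Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inverted potentials amplify gravity-induced entanglement exponentially. Under Gaussian white noise, however, the noise strength $\mu$ must stay below the gravitational coupling $\eta$. We solve the problem for noise that also contains momentum kicks of arbitrary size, as produced by residual gas. To all orders in $\eta$ and for every initial state, the late-time logarithmic negativity is given by the trace norm of a single-mode operator built from the noise distribution. Distillable entanglement arises whenever $\mu/\eta+2\Gamma/\omega<1$, where $\Gamma$ is the collision rate, $\omega$ is the instability rate, and $\mu$ counts only the diffusive noise. This condition is independent of the kick size and the duration of the run, and its coefficient 2 is optimal. For a 0.1 mg benchmark, the negativity exceeds $10^{-2}$ at 370 times the white-noise limit, with thirteen collisions in an average run.

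## I. Introduction

Whether gravity can carry quantum information is still unknown. Entanglement produced by the Newtonian force between two masses would bear directly on this question [1,2]. Because the force is so weak, many proposals enlarge the wave packets first, by free expansion [3] or by unstable potentials [4–6].

Fujita, Kaku, Matsumura and Michimura [5] compared constant quadratic potentials and found inverted ones to be the most efficient. For two masses $m$ at distance $d$, the relevant coupling is

$$
\eta=\frac{2Gm}{\omega^2d^3},\tag{1}
$$

which is $2.7\times10^{-13}$ for their benchmark. Starting from the ground state, with Gaussian white force noise of strength $\mu$, they obtained $E_N\simeq\frac38(\eta-\mu)e^{2\omega t}$ to first order in $\eta$ and $\mu$. The resulting condition $\mu<\eta$ agrees with the noise inequality of Kafri, Taylor and Milburn [7]. Recent work shows that under white noise it cannot be relaxed by the choice of state, by mediators, or by local control [8,9].

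Applied to residual gas, this condition demands a pressure below $10^{-17}$ Pa. But gas acts through discrete kicks and is not Gaussian noise. The usual alternative is to require a run without collisions, and Ref. [5] estimated $5.3\times10^{-16}$ Pa in this way. It left open a rigorous treatment beyond its random-force approximation. For jump noise of the collapse-model type, Wang, Pedernales and Plenio [10] have shown that specially encoded states become entangled at any noise strength, and that local error correction amplifies the effect. Their construction does not address thermal masses that are simply released.

In this letter, we solve the inverted-oscillator model with both diffusion and kicks, and find that collision-free runs are unnecessary. The contracting phase-space directions erase the effect of old collisions, so the collision rate competes with $\omega$ rather than with the inverse run time. We first derive an exact formula for the late-time negativity. We then obtain an explicit finite-time bound, prove that its condition on the collision rate is optimal, and evaluate it for the benchmark of Ref. [5].

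## II. Inverted oscillators with arbitrary momentum kicks

In this section, we reduce the entanglement of the two masses to a property of a classical probability distribution. With $[X_i,P_j]=i\delta_{ij}$, the Hamiltonian of Ref. [5] is

$$
H=\frac{\hbar\omega}{2}\Big[\sum_{i=1,2}(P_i^2+\lambda_iX_i^2)-\eta(X_1-X_2)^2\Big]
=\frac{\hbar\omega}{2}\,(P\cdot P-X\cdot M^2X).\tag{2}
$$

We take $\lambda_1,\lambda_2<0$, so that the symmetric matrix $M$ can be chosen positive definite. Since $(M^2)_{12}=M_{12}\operatorname{tr}M=-\eta$, we have

$$
M_{12}=-\frac h2,\qquad h\equiv\frac{2\eta}{\operatorname{tr}M}.\tag{3}
$$

In terms of $\tau=\omega t$, the equations of motion are $dX=P\,d\tau$ and $dP=M^2X\,d\tau+dL$. The two components of the classical noise $L$ are independent. Each is a Brownian motion of variance $\mu\tau$ plus Poisson-distributed kicks at rate $\gamma=\Gamma/\omega$. The kick distribution is any symmetric law with finite variance $k^2$, and we denote its characteristic function by $\hat\nu$.

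Averaging over $L$ gives the standard model of collisional decoherence for a heavy body [11]. As in Ref. [5], friction is neglected. The white-noise approximation would replace the whole noise by diffusion of strength $\mu_{\rm tot}=\mu+\gamma k^2$.

The key variables are the stable quadratures $s=P-MX$,

$$
s_1=P_1-M_{11}X_1+\tfrac h2X_2,\qquad s_2=P_2-M_{22}X_2+\tfrac h2X_1 .\tag{4}
$$

They commute, so they have a joint probability distribution $f_\tau$. They also obey the closed equation $ds=-Ms\,d\tau+dL$. The characteristic function of $f_\tau$ is therefore

$$
\phi_\tau(y)=\phi_0(e^{-M\tau}y)\exp\Big[-\int_0^\tau\Psi(e^{-M\tau'}y)\,d\tau'\Big],\tag{5}
$$

where

$$
\Psi(y)=\frac\mu2|y|^2+\Psi_J(y),\qquad \Psi_J(y)=\gamma\sum_{i=1,2}\big[1-\hat\nu(y_i)\big].
$$

As $\tau\to\infty$, $f_\tau$ converges weakly to a distribution $f_\infty$ that does not depend on the initial state.

Partial transposition reverses $P_2$ and turns $s$ into a pair $\tilde s$ with $[\tilde s_2,\tilde s_1]=ih$. This pair is a single mode with Planck constant $h$. Let $\operatorname{Op}f$ be the operator on this mode whose Wigner function is $f$. The logarithmic negativity $E_N=\log_2\|\rho^{\rm PT}\|_1$ [12] then satisfies (see Appendix A)

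$$
E_N(\tau)\ge\log_2\|\operatorname{Op}f_\tau\|_1 .\tag{6}
$$

Tests of this kind are known for general two-mode states. They were developed by Nha *et al.* [13] and, with negativity bounds for arbitrary Gaussian transformations, by Frigerio *et al.* [14]. Our first result is that the inverted dynamics turns this inequality into an equality.

**Result 1.** *Let $\mu>0$. For every initial state,*

$$
\lim_{\tau\to\infty}E_N(\tau)=\log_2\|\operatorname{Op}f_\infty\|_1 .\tag{7}
$$

*The limit vanishes if and only if $f_\infty$ is the Wigner function of a state with Planck constant $h$.*

The proof is given in Appendix B. No expansion in $\eta$ is made, and the initial state need not be cold or Gaussian.

Without kicks, $f_\infty$ is Gaussian with covariance $\mu M^{-1}/2$, and Eq. (7) becomes

$$
E_N(\infty)=\max\Big[0,\ \log_2\Big(\frac\eta\mu\,\frac{2\sqrt{\det M}}{\operatorname{tr}M}\Big)\Big].\tag{8}
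$$

The exponential growth found in Ref. [5] thus ends on a plateau. The factor $2\sqrt{\det M}/\operatorname{tr}M$ is at most one, and it approaches one at weak coupling only for equal curvatures. A similar independence of the initial temperature was found for weakly coupled free masses under diffusion [15].

From now on we set $\lambda_1=\lambda_2=-1$. The eigenvalues of $M$ are then $1$ and $\kappa=\sqrt{1+2\eta}$, and $h=\kappa-1\simeq\eta$.

## III. Application to gas collisions

We now include the kicks. A kick that is large compared with $\sqrt h$ broadens $f_\tau$ far beyond the quantum limit, but the displacement it causes decays as $e^{-\tau}$. We first determine how often this may happen, and then turn to experimental parameters.

### A. Tolerable collision rate

Let both masses start in thermal states of a trap of frequency $\omega$, with occupation $\bar n$. The initial state and the diffusion contribute a Gaussian factor to Eq. (5), with covariance

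$$
V=(\bar n+\tfrac12)(1+M^2)e^{-2M\tau}+\frac\mu2M^{-1}(1-e^{-2M\tau}).\tag{9}
$$

We define

$$
r=\frac{2\sqrt{\det V}}{h},\qquad z=\frac{k^2\operatorname{tr}V}{r(1+r)h^2}.\tag{10}
$$

For $1\ll\tau\ll1/\eta$, these reduce to $r\simeq[\mu+(4\bar n+2)e^{-2\tau}]/\eta$ and $z\simeq k^2/[(1+r)\eta]$.

**Result 2.** *At any time at which $\kappa r+2\gamma<1$, the two masses share distillable entanglement, whatever the kick distribution, and*

$$
E_N(\tau)\ \ge\ \log_2\Big[1+\frac{4\,(1-2\gamma-\kappa r)}{\kappa\,(1+r)^2\,(1+ez)^{\gamma}}\Big].\tag{11}
$$

Here $e$ is Euler's number. The proof, given in Appendix C, shows that $\operatorname{Op}f_\tau$ has a negative expectation value in a one-quantum state.

At late times, $\kappa r\to(\mu/\eta)\sqrt\kappa(1+\kappa)/2$. Up to a relative correction of order $\eta$ in the first term, the condition becomes

$$
\boxed{\ \frac{\mu}{\eta}+\frac{2\Gamma}{\omega}<1\ }\tag{12}
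$$

For $\mu>0$, Result 1 extends the late-time bound to every initial state.

The kick size does not enter Eq. (12). Hence $\mu_{\rm tot}/\eta$ can be arbitrarily large, at the cost of a factor of order $(\eta/k^2)^{\gamma}$ in the signal. This is consistent with Refs. [7–9], whose threshold concerns diffusive noise. The total number of collisions does not enter either.

The next result shows how far Eq. (12) can be improved.

**Result 3.**

*(a) Fix $\gamma>1/2$ and $0<r_0<1$. There is a constant $K$ such that, for $\mu=r_0\eta$, Laplace-distributed kicks of variance $k^2=K\eta$, and all sufficiently small $\eta$, the limit (7) is exactly zero.*

*(b) Let $\mu=0$, and let the kicks have finite moments of all orders. Then $\liminf_{\tau\to\infty}E_N>0$ for every collision rate and every initial state. For a given rate and kick distribution, this remains true for all sufficiently small $\mu>0$.*

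The proofs are in Appendices D and E. By taking $r_0$ small in (a), we see that the coefficient 2 in Eq. (12) cannot be replaced by any smaller number. By Eq. (8), the coefficient of $\mu/\eta$ cannot be lowered either.

Part (b) says that collisions alone never remove the entanglement completely, although what remains may be very small. It parallels the conclusion of Ref. [10], but needs neither encoded states nor error correction.

### B. Example of experimental parameters

We adopt the benchmark of Ref. [5]: mass 0.1 mg, radius 0.2 mm, $\omega=10^3\,{\rm s}^{-1}$, and nitrogen at 1 K. At $10^{-17}$ Pa, that reference gives $\Gamma^{-1}=0.64$ s and $\gamma k^2=4\times10^{-13}$. Both $\Gamma$ and $\gamma k^2$ are proportional to the pressure, and $k^2/\eta\simeq950$.

We assume $\bar n=0$, a diffusive background $\mu=0.09\eta$, and a run of 17.2 ms. Then $r<0.1$ and $z\simeq865$, and Eq. (11) gives the following values.

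| Pressure (Pa) | $\Gamma/\omega$ | $\mu_{\rm tot}/\eta$ | Mean collisions per run, both masses | $E_N$ is at least |
|---|---|---|---|---|
| $5.3\times10^{-16}$ | 0.083 | 79 | 2.8 | 1.1 |
| $1.6\times10^{-15}$ | 0.25 | 240 | 8.6 | 0.24 |
| $2.5\times10^{-15}$ | 0.39 | 370 | 13 | 0.02 |

The first row is the highest pressure allowed by the estimate of Ref. [5]. The negativity there exceeds its target of $10^{-2}$ a hundredfold. The last row still meets the target at almost five times that pressure, where only about one run in a million is free of collisions. No run is discarded. The white-noise approximation predicts no entanglement in any row.

The test behind Eq. (11) requires one linear quadrature measurement on each mass. Indeed, by Eq. (4), every combination $y\cdot s$ is a sum of two local quadratures. Set $A=V/\sqrt{\det V}$. In each run, choose a uniformly random unit vector $n$ and record $x=n\cdot A^{-1/2}s/\sqrt h$. The average of

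$$
\mathcal R(x)=\int_0^\infty u\,(1-u^2/2)\,e^{-u^2/4}\cos(ux)\,du\tag{13}
$$

is the one-quantum expectation value $p_1$ of Eq. (C1), written in polar coordinates. It is nonnegative for every separable state, independently of the noise model.

We have $|\mathcal R|\le8e^{-1/2}-2<3$, and $p_1<-0.009$ in the last row. Thus $3\times10^6$ runs with ideal readout place the mean five standard errors below zero.

These numbers concern the gas requirement and are not a complete noise budget. The readout must resolve $s$ to better than $\sqrt h$, and Gaussian readout errors add to $V$. The wave packets reach a width of about 15 nm, over which the potential must remain quadratic. Noise that grows with this width, such as the shot noise considered in Ref. [5], must be re-evaluated there.

## IV. Conclusion

We have determined the late-time negativity of two gravitationally coupled inverted oscillators under diffusion and arbitrary momentum kicks. It depends only on the stationary distribution of the stable quadratures. For gas collisions, this replaces both the diffusion bound $\mu_{\rm tot}<\eta$ and the demand for collision-free runs with the single sufficient condition (12), whose coefficients are optimal.

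Outside that region, Eq. (7) still decides whether negativity survives, although we have no closed form for the boundary. We have not shown that the state is separable when its negativity vanishes. Whether time-dependent potentials tolerate more collisions at the same maximal curvature also remains open.

## Appendix

### A. Partial transposition and the stable quadratures

Let $c=s-hJX$, where $J$ exchanges the two components of a vector. This amounts to reversing the sign of $h$ in Eq. (4). A tilde denotes the replacement $P_2\to-P_2$. Direct calculation gives

$$
[\tilde s_2,\tilde s_1]=[\tilde c_1,\tilde c_2]=ih,\qquad[\tilde s_i,\tilde c_j]=0 .\tag{A1}
$$

The Hilbert space therefore factorizes into an $\tilde s$ mode and a $\tilde c$ mode. Partial transposition reflects $P_2$ in the Wigner function. Hence the Wigner function of $\rho^{\rm PT}$ on these two modes is that of $\rho$, expressed as a density $W(s,c)$.

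If $\rho^{\rm PT}$ is trace class, its partial trace over $\tilde c$ has characteristic function $\operatorname{tr}(\rho^{\rm PT}e^{iy\cdot\tilde s})=\phi(y)$, and so equals $\operatorname{Op}f$. A partial trace cannot increase the trace norm, which proves Eq. (6). If $\rho^{\rm PT}$ is not trace class, then $E_N=\infty$ and there is nothing to prove.

We record three standard properties of $\operatorname{Op}$.

1. We have $\operatorname{Op}f=2\int\Pi_s\,f(ds)$, where $\Pi_s$ is the parity operator about $s$. Thus $\|\operatorname{Op}f\|\le2\|f\|_{L^1}$, and weak convergence of $f$ implies weak operator convergence. The trace norm is lower semicontinuous under such limits.
2. If $\operatorname{Op}f$ is trace class, its trace is $\phi(0)=1$. Its trace norm is then one exactly when it is positive.
3. For a Gaussian with covariance $V$ and $r=2\sqrt{\det V}/h$, the eigenvalues are

$$
\frac{2}{1+r}\Big(\frac{r-1}{r+1}\Big)^n,\qquad n=0,1,\dots\tag{A2}
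$$

The eigenvectors in Eq. (A2) are squeezed Fock states that depend only on $V/r$. The trace norm is $\max(1,1/r)$, which gives Eq. (8).

### B. Late-time limit

Weyl quantization maps Schwartz functions continuously to trace-class operators. For a nondegenerate Gaussian $g$, a finite signed measure $a$, and a state $\rho$, we also have [16]

$$
\|\operatorname{Op}(g*a)\|_1\le\|a\|\,\|\operatorname{Op}g\|_1,\qquad
\|g*W_\rho\|_{L^1}\le\|\operatorname{Op}g\|_1 .\tag{B1}
$$

The first inequality follows by integrating displaced copies of $\operatorname{Op}g$. The second follows by diagonalizing $\operatorname{Op}g$, since the convolution of the Wigner functions of two states is a probability density.

*Smoothing.* The unstable quadratures $u=X+\frac12M^{-1}s$ commute with each other and obey $du=Mu\,d\tau+\frac12M^{-1}dL$. The Wigner function is transported along the classical solutions

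$$
s_\tau=e^{-M\tau}s_0+\int_0^\tau e^{-M(\tau-\tau')}dL_{\tau'},\qquad
\bar u_\tau\equiv e^{-M\tau}u_\tau=u_0+\tfrac12M^{-1}\!\int_0^\tau e^{-M\tau'}dL_{\tau'} .\tag{B2}
$$

For each normal mode, the two integration kernels are linearly independent. The diffusion during one unit of time therefore convolves the Wigner function with a fixed nondegenerate four-dimensional Gaussian $g$.

By Eq. (B1), the Wigner function is integrable after that time, for any initial state. Resetting the clock, we may assume $W_0\in L^1$. For $\tau\ge1$ we then have $W_\tau=g*a_\tau$ with $\|a_\tau\|\le\|W_0\|_{L^1}$.

*Asymptotic independence.* Fix $(s_0,u_0)$. The Brownian parts of Eq. (B2) have cross-covariance $\frac\mu2\tau M^{-1}e^{-M\tau}\to0$, and their separate covariances have nondegenerate limits.

Up to terms that vanish in probability, the kick part of $s_\tau$ depends only on the interval $[\tau/2,\tau]$, and that of $\bar u_\tau$ only on $[0,\tau/2]$. The kick parts thus converge in distribution to an independent pair. Convolution with the Brownian part gives pointwise convergence of the densities, and hence $L^1$ convergence by Scheffé's lemma.

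Integrating against $W_0$, with dominated convergence, shows that the density of $(s_\tau,\bar u_\tau)$ tends in $L^1$ to $f_\infty\otimes w$. Here $w$ is a probability density, because the marginal of $W_0$ on the commuting pair $u_0$ is nonnegative.

*The second mode.* We have

$$
c=\big(1+\tfrac h2JM^{-1}\big)s-hJe^{M\tau}\bar u .
$$

Replace the first term by an independent Gaussian variable with the vacuum covariance of the $\tilde c$ mode. This is equivalent to shifting $\bar u$ by an amount proportional to $e^{-M\tau}$, which tends to zero. Translations are continuous in $L^1$, so

$$
\Delta_\tau\equiv W_\tau-f_\infty\otimes w_\tau\to0\quad\text{in }L^1,\tag{B3}
$$

where $w_\tau$ is the Wigner function of a mixture $\sigma_\tau$ of coherent states.

*Trace norm.* Since $\mu>0$, we can write $f_\infty\otimes w_\tau=g'*a'_\tau$, with a fixed nondegenerate Gaussian $g'$ and a probability measure $a'_\tau$. Let $g_\epsilon$ be a Gaussian of width $\epsilon$. Equation (B1) and its analogue for differences of Gaussians give

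$$
\|\operatorname{Op}\Delta_\tau\|_1\le\|\Delta_\tau\|_{L^1}\|\operatorname{Op}g_\epsilon\|_1
+\|W_0\|_{L^1}\|\operatorname{Op}(g-g_\epsilon*g)\|_1+\|\operatorname{Op}(g'-g_\epsilon*g')\|_1 .
$$

Taking $\tau\to\infty$ and then $\epsilon\to0$, we obtain

$$
\|\rho_\tau^{\rm PT}-\operatorname{Op}f_\infty\otimes\sigma_\tau\|_1\to0 .
$$

Because $\sigma_\tau$ is a state, Result 1 follows.

### C. Negativity in the presence of collisions

The matrix $A=V/\sqrt{\det V}$ has unit determinant and commutes with $M$. Put $Q=\frac h2\,y\cdot Ay$. The $\tilde s$ mode has squeezed Fock states $|0\rangle$ and $|1\rangle$ with characteristic functions $e^{-Q/2}$ and $(1-Q)e^{-Q/2}$.

Equation (5) reads $\phi_\tau=e^{-rQ/2}\phi_J$, where

$$
\phi_J(y)=\exp\Big[-\int_0^\tau\Psi_J(e^{-M\tau'}y)\,d\tau'\Big]>0 .
$$

Define the positive weight $\mathcal W=\phi_Je^{-(1+r)Q/2}$, and let $\langle\cdot\rangle$ denote the normalized average with this weight. The diagonal elements $p_n=\langle n|\operatorname{Op}f_\tau|n\rangle$ are

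$$
p_0=\frac h{2\pi}\int\mathcal W\,d^2y,\qquad
p_1=\frac h{2\pi}\int\phi_\tau\,(1-Q)e^{-Q/2}d^2y=p_0\,(1-\langle Q\rangle).\tag{C1}
$$

*Sign of $p_1$.* Differentiate the identity

$$
\int\mathcal W(e^{M\theta}y)\,d^2y=e^{-(1+\kappa)\theta}\int\mathcal W\,d^2y
$$

at $\theta=0$. The derivative of $\ln\phi_J(e^{M\theta}y)$ there is $-\Psi_J(y)+\Psi_J(e^{-M\tau}y)$, so

$$
(1+r)\,\frac h2\,\langle y\cdot MAy\rangle=1+\kappa-\langle\Psi_J(y)\rangle+\langle\Psi_J(e^{-M\tau}y)\rangle .\tag{C2}
$$

The left side is at most $(1+r)\kappa\langle Q\rangle$, and the last term on the right is nonnegative.

The function $\hat\nu(y_i)\mathcal W(y)$ is an integrable product of characteristic functions. Its integral is proportional to a probability density at the origin and is therefore nonnegative. Thus $\langle\Psi_J(y)\rangle\le2\gamma$, whatever the kicks. We conclude that

$$
\langle Q\rangle-1\ge\frac{1-2\gamma-\kappa r}{\kappa(1+r)} .\tag{C3}
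$$

*Size of $p_0$.* We can write $p_0=\frac2{1+r}\,\mathbb E\,\phi_J(y)$, where $y$ is a centered Gaussian with covariance $C=2A^{-1}/[(1+r)h]$. Note that $k^2\operatorname{tr}C=4z$.

Averaging the cosine of a kick over a centered Gaussian gives a nonnegative number. Together with $1-\cos x\le x^2/2$ and $M\ge1$, this yields

$$
\mathbb E\,\Psi_J(e^{-M\tau'}y)\le2\gamma\min(1,ze^{-2\tau'}).
$$

The integral of the right side over $\tau'\ge0$ is $\gamma z$ for $z\le1$ and $\gamma(1+\ln z)$ otherwise. Both are at most $\gamma\ln(1+ez)$. Jensen's inequality then gives

$$
p_0\ge\frac{2}{1+r}\,(1+ez)^{-\gamma}.\tag{C4}
$$

Since $\|\operatorname{Op}f_\tau\|_1\ge1-2p_1$, Eqs. (6), (C1), (C3) and (C4) prove Eq. (11).

*Distillability.* Write the annihilation operator of these Fock states as $b=\alpha_1\tilde s_1+\alpha_2\tilde s_2=b_1+b_2$, where $b_i$ acts on mass $i$. Equation (4) gives $[b_1,b_1^\dagger]=[b_2,b_2^\dagger]=1/2$. Moreover, $b_1-b_2=\alpha_1\tilde c_1-\alpha_2\tilde c_2$ is an annihilation operator of the $\tilde c$ mode.

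For every coherent state $|\zeta\rangle$ of $b_1-b_2$, the vector $|1,\zeta\rangle$ is therefore a local displacement of $(|10\rangle+|01\rangle)/\sqrt2$. It has Schmidt rank two. Because

$$
p_1=\int\frac{d^2\zeta}{\pi}\,\langle1,\zeta|\rho^{\rm PT}|1,\zeta\rangle<0,
$$

one such vector has a negative expectation value. This implies distillability [17].

### D. Vanishing negativity for frequent hard collisions

We measure $s$ in units of $\sqrt h$. Let $\mathcal G(V)$ be the operator whose Wigner function is the centered Gaussian with covariance $V$. We need three facts.

**(i)** If $\det V\ge1/4$, then $\mathcal G(V)\ge0$. Otherwise,

$$
\mathcal G(V)\ge-|\mathcal G(V)|=-(4\det V)^{-1/2}\,\mathcal G\big(V/(4\det V)\big).
$$

Both statements follow from Eq. (A2).

**(ii)** On any compact set of positive definite matrices, $\mathcal G(V)=\Theta^{1/2}Y(V)\Theta^{1/2}$. Here $\Theta$ is a fixed thermal state, and $Y$ is bounded and norm continuous.

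To see this, take the expectation of $\mathcal G(V)$ in the unnormalized coherent state at the phase-space point $x$. It is proportional to $e^{x\cdot Zx/2}$, where $Z=(2V-1)(2V+1)^{-1}$ and $\|Z\|<1$. Multiplying on both sides by $\beta^N$, with $N$ the number operator, changes $Z$ to $\beta^2Z$. Choose $\beta<1$ with $\beta^2>\max\|Z\|$. Then $\mathcal G(V)$ is a multiple of $\beta^N\mathcal G(V')\beta^N$, where $Z(V')=Z(V)/\beta^2$. The multiple and $V'$ depend continuously on $V$, so property 1 of Appendix A proves the claim.

**(iii)** Given a thermal state $\Theta$, we have $\mathcal G(V)\ge\delta\,\Theta$ for some $\delta>0$ on a neighborhood of any sufficiently large multiple of the identity. This follows by pointwise comparison of the Gaussian Glauber–Sudarshan $P$ functions.

*The mixture.* A Laplace kick is a Gaussian kick whose variance is exponentially distributed. Hence $\operatorname{Op}f_\infty=\mathbb E\,\mathcal G(V)$, with

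$$
V=\frac{\mu}{2h}M^{-1}+\frac{k^2}{h}\sum_jw_j\,e^{-M\tau_j}\mathbf e_{i_j}\mathbf e_{i_j}^Te^{-M\tau_j}.
$$

Here $\tau_j$ is the age of kick $j$, $i_j$ labels the mass it hit, $\mathbf e_i$ are the coordinate vectors, and the $w_j$ are independent unit exponentials.

As $\eta\to0$, $V$ converges almost surely to $r_0/2+\operatorname{diag}(v_1,v_2)$. The $v_i$ are independent, with Laplace transform

$$
\mathbb E\,e^{-xv_i}=\exp\Big[-\gamma\int_0^\infty\frac{Kxe^{-2\tau}}{1+Kxe^{-2\tau}}\,d\tau\Big]=(1+Kx)^{-\gamma/2}.
$$

Their joint law is thus proportional to $e^{-(v_1+v_2)/K}d\Lambda$, where $d\Lambda=(v_1v_2)^{\gamma/2-1}dv_1dv_2$.

*Pairing negative and positive components.* Put $\mathcal H(v)=\mathcal G(r_0/2+\operatorname{diag}v)$. This operator is positive outside the bounded set

$$
B=\{v:\ (v_1+r_0/2)(v_2+r_0/2)<1/4\},
$$

on which $4v_1v_2\le(1-r_0)^2$.

For $v\in B$, define $v^*=v/(4v_1v_2)$, which lies outside $B$. Adding Gaussian noise preserves operator inequalities, so (i) gives

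$$
\mathcal H(v)\ge-(4v_1v_2)^{-1/2}\,\mathcal H(v^*).
$$

The map $v\mapsto v^*$ is an involution, and $d\Lambda(v)=(4v_1v_2)^\gamma\,d\Lambda(v^*)$. Let $B_\epsilon$ be the part of $B$ where $v_1,v_2\ge\epsilon$. Its image $B_\epsilon^*$ is bounded, and

$$
\int_{B_\epsilon}\mathcal H\,e^{-(v_1+v_2)/K}d\Lambda\ge-\vartheta\int_{B_\epsilon^*}\mathcal H\,d\Lambda,\qquad
\vartheta=(1-r_0)^{2\gamma-1}<1 .\tag{D1}
$$

This is where $\gamma>1/2$ is used.

By (ii), $\mathcal H$ is bounded below on $B$ by a negative multiple of a thermal state $\Theta$. By (iii), there is a fixed square $D$ outside $B$ on which $\mathcal H\ge\delta\,\Theta$. Since $\Lambda(B\setminus B_\epsilon)\to0$ as $\epsilon\to0$, we can fix $\epsilon$ so that, for every $K$,

$$
\int_{B\setminus B_\epsilon}\mathcal H\,e^{-(v_1+v_2)/K}d\Lambda\ge-\frac{1-\vartheta}{2}\int_D\mathcal H\,d\Lambda .\tag{D2}
$$

Choose $R\ge2/r_0$ so that the triangle $v_1+v_2\le R$ contains $B$, $B_\epsilon^*$ and $D$. Then choose $K$ with $e^{-R/K}\ge(1+\vartheta)/2$. The positive contribution from the part of the triangle outside $B$ dominates the sum of Eqs. (D1) and (D2). Therefore

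$$
\int_{v_1+v_2\le R}\mathcal H\,e^{-(v_1+v_2)/K}d\Lambda\ge0 .\tag{D3}
$$

*Nonzero $\eta$.* For small $\eta$ we have $V\ge r_0/4$. Split $\mathbb E\,\mathcal G(V)$ at $\operatorname{tr}V=R+r_0$, a boundary of zero limiting probability.

The inner part ranges over a compact set. By (ii), dominated convergence and Eq. (D3), it is bounded below by $-o(1)\,\Theta'$ as $\eta\to0$, for a fixed thermal state $\Theta'$.

In the outer part, $\det V\ge(r_0/8)\operatorname{tr}V\ge1/4$, so every term is positive. This part includes a neighborhood as in (iii), whose probability stays bounded away from zero. It is therefore at least $\delta'\Theta'$ for a fixed $\delta'>0$.

Hence $\operatorname{Op}f_\infty\ge0$ for all sufficiently small $\eta$, which proves Result 3(a).

### E. Absence of a threshold without diffusion

The argument is a direct instance of the fact that rapidly decaying Wigner functions are smooth [18]. Let $\mu=0$ and suppose that $\operatorname{Op}f_\infty$ is a state.

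The unitary $U=e^{iy\tilde s_2}$, with $y>0$, translates $\tilde s_1$ by a distance $hy$. If $E$ projects onto $|\tilde s_1|<hy/2$, then $EUE=0$ and $U=(1-E)U+EU(1-E)$. Applying the Cauchy–Schwarz inequality to both terms gives

$$
|\phi_\infty(0,y)|\le2\sqrt{\Pr(|s_1|\ge hy/2)} .\tag{E1}
$$

By Eq. (5), all cumulants of $f_\infty$ are finite. The right side therefore decays faster than any power of $y$.

On the other hand, $\Psi_J(y')\le\min(4\gamma,\gamma k^2|y'|^2/2)$ for every vector $y'$. Splitting the integral in Eq. (5) at $\tau'=\ln y$ gives

$$
\phi_\infty(0,y)\ge e^{-\gamma k^2/4}\,y^{-4\gamma}\qquad(y\ge1).
$$

This contradicts Eq. (E1), so $\|\operatorname{Op}f_\infty\|_1>1$. Equation (6) and lower semicontinuity now give $\liminf E_N>0$. Since $f_\infty$ is weakly continuous in $\mu$, the same semicontinuity extends the conclusion to small $\mu>0$. This proves Result 3(b).
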